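\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ud}{{\mathrm d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{Nonlinear stability of multi-site intrinsic localized modes in Debye crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multi-site oscillatory structures (multibreathers) in weakly coupled Klein-Gordon
lattices are proven to be nonlinearly stable over exponentially long times. If the
phases of the excited oscillators satisfy an explicit locking condition then, for
almost every frequency, a square-summable perturbation of size up to $c\sqrt\e$
grows by at most a constant factor during a time $\exp(c\,\e^{-\beta})$. Here $\e$
is the coupling, $\beta$ is any number below $1/4$, and size is measured in an
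energy-like distance. The constants do not depend on the number of excited sites,
which may be infinite. For a fixed finite configuration, with or without holes,
linear stability at any finite order in $\e$ is shown to imply nonlinear stability
on the same time scale. The results are applied to vertical grain motion in dusty
plasma crystals, without truncating or linearizing the screened Coulomb force. In a
chain or monolayer with a softening sheath potential, every set of grains
oscillating in phase forms such a long-lived multibreather, below a single coupling
threshold.
\end{abstract}

\maketitle

\section{Introduction}

A lattice of anharmonic oscillators can store energy in time-periodic vibrations
confined to a few sites, known as \emph{discrete breathers} or \emph{intrinsic
localized modes}. MacKay and Aubry \cite{MA} constructed them by continuation from
the uncoupled (anticontinuous) limit, together with \emph{multibreathers}, in which
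several sites are excited. The linear stability of multibreathers at weak coupling
is well understood. It is governed by an effective Hamiltonian for the relative
phases \cite{AMS}, and it has been worked out for consecutive sites
\cite{Archilla,KK09}, for configurations with holes \cite{PS}, and for interactions
beyond nearest neighbors \cite{KKCR}.

Less is known about \emph{nonlinear} stability. Bambusi proved that one-site
breathers are stable over exponentially long times \cite{Bam96}, and that they are
asymptotically stable when the anharmonic part of the potential has a zero of order
at least eight \cite{Bam13}. Long-time stability is also known for small-amplitude
breathers which approximate constrained extrema of a discrete nonlinear
Schr\"odinger energy \cite{PP,PPP}. For multibreathers, on the other hand,
Cuevas-Maraver, Kevrekidis and Pelinovsky \cite{CKP} found by formal expansions and
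simulations that a linearly stable state can be destroyed by a resonance between the
phonons and a harmonic of an internal mode. To our knowledge, no nonlinear stability
theorem is available for multibreathers of finite amplitude.

The question is relevant to dusty plasma crystals, in which charged grains levitate
in an anharmonic sheath potential and repel each other through a screened Coulomb
(Debye) force. Koukouloyannis and Kourakis \cite{KK07} modelled the vertical motion
by a Klein-Gordon chain with a linear, negative, nearest-neighbor coupling. They
showed that in-phase multibreathers on finitely many consecutive sites exist and are
linearly stable at weak coupling, and they later considered hexagonal layers
\cite{KKhex}. Such an analysis gives neither the size of the perturbations which a
multibreather tolerates nor the time for which it survives them.

In this study we bound both from below. Theorem 1 gives stability over exponentially
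long times, uniformly in the set of excited sites, under a condition on the averaged
coupling energy. Theorem 2 converts linear into nonlinear stability for an arbitrary
finite set of sites. In Sec.~\ref{debye} we verify the condition of Theorem 1 for
every in-phase configuration of a softening crystal with the full Debye interaction,
and for the linearly stable in-phase and anti-phase configurations on consecutive
sites of the nearest-neighbor chain.

As in Refs.~\cite{Bam96,PPP}, the proof combines a normal form with a Lyapunov
function. The averaging scheme is that of Neishtadt \cite{Nei}, with Lochak's use of
rational approximation \cite{Loc} (see Ref.~\cite{Bam99} for infinite dimensions),
and the weighted norms are of the kind used in Ref.~\cite{FLS}. Uniformity in the
configuration comes from two further ingredients. The first is a local canonical
transformation which turns the exact multibreather into a uniform rotation. The
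second is a pair of estimates which control all errors by phase \emph{differences}
only, even when distant parts of the multibreather have drifted out of phase.

\section{Existence and nonlinear stability of multi-site intrinsic localized modes}

\subsection{Setting and results}

Consider identical oscillators on a countable set of sites $\Lambda$, with
$y_i=(x_i,p_i)$ and
\begin{equation}
H=H_0+\e H_1=\sum_i\Big(\frac{p_i^2}{2}+V(x_i)\Big)
+\frac{\e}{2}\sum_{i\ne j}W_{ij}(x_i-x_j),\qquad \e>0 .
\label{ham}
\end{equation}
The sign of the coupling is carried by $W_{ij}$. The equations of motion are
\begin{equation}
\ddot x_i=-V'(x_i)-\e\sum_{j\ne i}W_{ij}'(x_i-x_j).
\label{eom}
\end{equation}
The potential $V$ is real analytic, with $V(0)=V'(0)=0$ and $V''(0)=1$. We fix a
periodic orbit of a single oscillator which surrounds the origin and has action
$J_0$. Near it we write $x=X(J,\theta)$ in action-angle variables, with $X$ even in
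$\theta$ and maximal at $\theta=0$. We abbreviate $X(\theta)=X(J_0,\theta)$, and we
denote by $\w$ the frequency and by $a=\ud\w/\ud J$ its derivative at $J_0$. The
following conditions are assumed throughout.

1) The \emph{anharmonicity condition}: $a\ne0$.

2) The \emph{nonresonance condition}: $m\w\ne1$ for all $m\in\mathbb N$.

3) The \emph{decay condition}: there are numbers $K_{ij}=K_{ji}>0$, with $K_{ii}=1$,
such that
\begin{equation}
\sum_jK_{ij}\le C_K,\qquad \sum_lK_{il}K_{lj}\le C_KK_{ij}.
\label{kernel}
\end{equation}
The functions $W_{ij}=W_{ji}$ are real and even, and vanish at $0$. They are
holomorphic, with $|W_{ij}|\le C_KK_{ij}$, on a fixed complex neighborhood
$\mathcal U$ of the interval $|x|\le\max X-\min X$.

A \emph{configuration} consists of a nonempty set $S\subset\Lambda$ of excited sites,
finite or infinite, and of phases $\vartheta_k\in\{0,\pi\}$, $k\in S$. We put
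$M_i=\sum_{k\in S}K_{ik}$. For finite $S$ and
$\phi\in(\mathbb R/2\pi\mathbb Z)^S$, the average of $H_1$ over the uncoupled motion
is, up to a constant,
\begin{equation}
w(\phi)=\frac1{4\pi}\sum_{k\ne l\in S}\int_0^{2\pi}
W_{kl}\big(X(s+\vartheta_k+\phi_k)-X(s+\vartheta_l+\phi_l)\big)\,\ud s .
\end{equation}
Theorem 1 requires one more condition.

4) The \emph{locking condition}: there is $c_0>0$ such that, for all $\phi$,
\begin{equation}
\sgn(a)\,[w(\phi)-w(0)]\ge c_0Q(\phi),\qquad
Q(\phi)=\sum_{k,l\in S}K_{kl}|\phi_k-\phi_l|^2 .
\label{lock}
\end{equation}
Differences of angles are measured on the circle. If $S$ is infinite, we require
(\ref{lock}), with the same $c_0$, for an increasing sequence of finite sets whose
union is $S$.

The letters $c$ and $C$ denote positive constants which depend only on $V$, $J_0$,
$C_K$, $\mathcal U$ and $c_0$, and on the constants in (\ref{dio}) below when that
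condition is assumed. Except in Theorem 2, they do \emph{not} depend on $\Lambda$ or
on the configuration.

Existence follows from the argument of Ref.~\cite{MA} (see also Ref.~\cite{BM} for
slowly decaying forces). We repeat it because a bound on the tails is needed. Let
$s=\w t$, let $x_k^0=X(s+\vartheta_k)$ on $S$ and $x_j^0=0$ elsewhere, and put
$x=x^0+v$. Then (\ref{eom}) reads
\[
L_iv_i=-[V'(x_i)-V'(x_i^0)-V''(x_i^0)v_i]-\e\sum_{j\ne i}W_{ij}'(x_i-x_j),
\qquad L_i=\w^2\pa_s^2+V''(x_i^0).
\]
Only three different operators $L_i$ occur, and none has an even $2\pi$-periodic
null function. Outside $S$ this is condition 2. On $S$, the even solutions of
$L_iv=0$ are multiples of $\pa_JX+(as/\w)\pa_\theta X$, which is not periodic. By the
Fredholm alternative, followed by integration in the imaginary direction, $L_i^{-1}$
is bounded in the supremum norm on real, even, periodic functions which are
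holomorphic in a fixed narrow strip.

Consider the set $\sup|v_i|\le C_0\e M_i$, $i\in\Lambda$. We have
$|W_{ij}'(x)|\le CK_{ij}|x|$, $\sum_jK_{ij}M_j\le C_KM_i$, and $M_i\ge1$ on $S$. On
this set the right-hand side is therefore bounded by
$C(\e+C_0\e^2+C_0^2\e^2)M_i$, and its Lipschitz constant in the supremum norm is at
most $C(1+C_0)\e$. For large $C_0$ and $\e\le c$ there is a unique fixed point. It
gives the multibreather $y_i=u_i(\w t)$, where $u_i=(u_i^x,u_i^p)$, $u_i^x$ is even
and $u_i^p$ is odd. In a fixed strip,
\begin{equation}
|u_i(s)-u_i^0(s)|\le C\e M_i ,
\label{tail}
\end{equation}
where $u^0$ is the uncoupled motion.

In an extended multibreather a slow twist of the phases costs little energy, and the
distance from the orbit must reflect this. We define the phase-modulated
multibreather by
\begin{equation}
U_k(\phi)=u_k(\phi_k)\quad(k\in S),\qquad
U_j(\phi)=\sum_{k\in S}\frac{K_{jk}}{M_j}\,u_j(\phi_k)\quad(j\notin S),
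\end{equation}
and we set
\begin{equation}
\rho(y)^2=\min_\phi\Big\{\sum_{i\in\Lambda}|y_i-U_i(\phi)|^2+\e\,Q(\phi)\Big\}.
\label{rho}
\end{equation}
The minimum exists by compactness and Fatou's lemma. The function $\rho$ vanishes
exactly on the orbit of $u$, and it does not exceed the $\ell^2$ distance from this
orbit. For finite $S$, that distance is in turn at most $C_S\,\rho/\sqrt\e$.

\medskip\noindent\textbf{Theorem 1.}
\emph{Assume conditions 1--4. Let $m\ge1$ and $q\ge3$ be coprime integers, and let
$y(t)$ solve (\ref{eom}). If
\[
\eta:=q\sqrt\e+|m\w-q|\le c,\qquad \delta:=\rho(y(0))/\sqrt\e\le c,
\]
then
\begin{equation}
\rho(y(t))\le C\rho(y(0))\qquad\text{for}\quad
|t|\le\frac{c}{\sqrt\e}\min\big\{e^{c/\eta},\,(c/\delta)^{q-2}\big\}.
\label{main}
\end{equation}
In particular, suppose that $\w$ is Diophantine, i.e., that for some $\tau\ge1$ and
$c_\tau>0$
\begin{equation}
|m\w-q|\ge c_\tau q^{-\tau}\qquad\text{for all }m,q\in\mathbb N .
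\label{dio}
\end{equation}
Then $\e\le c$ and $\rho(y(0))\le c\sqrt\e$ imply
\begin{equation}
\rho(y(t))\le C\rho(y(0))\qquad\text{for}\quad
|t|\le\exp\big(c\,\e^{-1/(2\tau+2)}\big).
\label{exp}
\end{equation}}

Almost every $\w$ satisfies (\ref{dio}) for every $\tau>1$, so the exponent can be
taken arbitrarily close to $1/4$. To deduce (\ref{exp}) from (\ref{main}), we use
Dirichlet's theorem, which gives coprime $m,q$ with $q\le q_*$ and
$|m\w-q|\le\w/q_*$. For $q_*=\e^{-\tau/(2\tau+2)}$, this and (\ref{dio}) yield
\begin{equation}
\eta\le C\e^{1/(2\tau+2)},\qquad q\ge c\,\e^{-1/(2\tau+2)} .
\label{choice}
\end{equation}
For an arbitrary irrational $\w$ one may take $q_*=\e^{-1/4}$, and then
$q\to\infty$ as $\e\to0$. Perturbations of size $\e^b$, $b>1/2$, are thus controlled
for longer than any power of $1/\e$.

The locking condition concerns the first order in $\e$. It fails if some excited
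sites communicate only through holes, and the next result covers that case. For a
configuration of $n$ sites and small $\e$, the Floquet operator on $\ell^2$ has $2n$
multipliers $e^{\sigma T}$ near unity. Here $T=2\pi/\w$, and the characteristic
exponents $\sigma$ are taken near zero and counted with multiplicity.

\medskip\noindent\textbf{Theorem 2.}
\emph{Assume conditions 1--3 and (\ref{dio}), and fix a configuration of $n\ge2$
sites. Suppose that, for some $b\ge1/2$ and all small $\e$, $2n-2$ of these exponents
satisfy $|\mathrm{Im}\,\sigma|\ge\e^b$. Then, with constants which may depend on the
system and the configuration, $\e\le c$ and $\rho(y(0))\le c\,\e^{3b-1}$ imply
\[
\rho(y(t))\le C\e^{1/2-b}\rho(y(0))\qquad\text{for}\quad
|t|\le\exp\big(c\,\e^{-1/(2\tau+2)}\big).
\]}

In the proofs $S$ is finite, until the end of Sec.~\ref{lyap}.

\subsection{Estimates independent of the configuration}

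We shall use variables $z=(I,\phi,\zeta)$, with $z_k=(I_k,\phi_k)$ for $k\in S$ and
$z_j=\zeta_j=(\zeta_j^x,\zeta_j^p)$ for $j\notin S$. Let $\Gamma$ be the circle on
which $I=0$, $\zeta=0$ and all $\phi_k$ are real and equal. For real $z$ put
\[
d(z)^2=|I|_2^2+|\zeta|_2^2+Q(\phi),
\]
where $|\cdot|_2$ is the $\ell^2$ norm. By (\ref{kernel}), the matrix $K$ is bounded
on $\ell^2$, and $d$ is Lipschitz with respect to $|\cdot|_2$, with constant $C$.

For $r\le1$, let $D_r$ be the complex domain where $\zeta\in\ell^2$ and all of
$|I_k|$, $|\mathrm{Im}\,\phi_k|$, $|\zeta_j|$ are less than $r$. For a holomorphic
map $F:D_r\to\ell^2(\Lambda;\mathbb C^2)$ define
\[
\|F\|_r=\sup_{z\in D_r}\,\sup_{i,j}\,
\max\big\{|F_i(z)|,\ |\pa F_i/\pa z_j|/K_{ij}\big\}.
\]
For $r'<r$ we have
\begin{equation}
\|DF\cdot\tilde F\|_{r'}\le\frac{C}{r-r'}\|F\|_r\|\tilde F\|_{r'} .
\label{cauchy}
\end{equation}
Indeed,
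$\pa_j(DF\cdot\tilde F)_i=D(\pa_jF_i)\cdot\tilde F+\sum_l\pa_lF_i\,\pa_j\tilde F_l$.
The first term is bounded by Cauchy's inequality on the complex line
$z+\lambda\tilde F(z)$, and the second by (\ref{kernel}). In the same way,
$F\circ(\mathrm{id}+\tilde F)-F$ obeys the bound (\ref{cauchy}) if
$\|\tilde F\|_{r'}\le(r-r')/2$. Write $\ad_\chi F=[\chi,F]=DF\cdot\chi-D\chi\cdot F$.
Applying (\ref{cauchy}) on $\ell$ equal steps between $r$ and $r'$ gives
\begin{equation}
\frac1{\ell!}\|\ad_\chi^\ell F\|_{r'}\le
\Big(\frac{C\|\chi\|_r}{r-r'}\Big)^{\ell}\|F\|_r .
\label{lie}
\end{equation}

\medskip\noindent\textbf{Lemma 1.}
\emph{If $F=0$ on $\Gamma$, then $|F(z)|_2\le C\|F\|_r\,d(z)$ for all real
$z\in D_r$.}

\emph{Proof.} Fix $i\in\Lambda$ and $l\in S$. Integrating $DF_i$ along the shortest
segment from the point of $\Gamma$ with phase $\phi_l$ to $z$, we find
\[
|F_i(z)|\le\|F\|_r\Big(\sum_{k\in S}K_{ik}|I_k|+\sum_{j\notin S}K_{ij}|\zeta_j|
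+\sum_{k\in S}K_{ik}|\phi_k-\phi_l|\Big).
\]
The first two sums have $\ell^2$ norm at most $Cd$. The square of the third is at
most $M_i\sum_kK_{ik}|\phi_k-\phi_l|^2$. We average over $l$ with the weights
$K_{il}/M_i$ and then sum over $i$. The result is
$\sum_{k,l}\sum_iK_{ki}K_{il}|\phi_k-\phi_l|^2\le C_KQ(\phi)$. \hfill$\Box$

\medskip\noindent\textbf{Lemma 2.}
\emph{Let $f$ be a holomorphic function on $D_r$ such that $f$ and $\nabla f$ vanish
on $\Gamma$. Suppose that $f_0(\phi)=f(0,\phi,0)$ is even and is invariant under a
common shift of all phases. Then $|f(z)|\le Cr^{-1}\|\nabla f\|_r\,d(z)^2$ for all
real $z\in D_r$.}

\emph{Proof.} Normalize $\|\nabla f\|_r=1$. Lemma 1, applied along
$(\lambda I,\phi,\lambda\zeta)$ with $0\le\lambda\le1$, gives
$|f(z)-f_0(\phi)|\le Cd^2$.

We cannot bound $f_0$ in the same way, since the phases may wind around the circle
while $Q$ stays small. Instead we use a martingale decomposition. Number the sites of
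$S$ from $1$ to $n$, let $\mathbb E_k$ be the average over real shifts of $\phi_k$,
and put
\[
f_k=(1-\mathbb E_k)\mathbb E_{k+1}\cdots\mathbb E_nf_0 .
\]
Then $f_0-\sum_{k=1}^nf_k$ is constant, and each $f_k$ has both symmetries of $f_0$.
Throughout the complex strip,
$|\pa_lf_k|\le\pi\sup|\pa_k\pa_lf_0|\le\pi K_{kl}$. Cauchy's inequality, in all
directions with components of modulus one, then gives
$\sum_j|\pa_j\pa_lf_k|\le\pi K_{kl}/r$ at real points.

Choose $\psi_l\in[-\pi,\pi]$ congruent to $\phi_l-\phi_k$. By the two symmetries,
$f_k(\phi)=f_k(\psi)$ and $\nabla f_k(0)=0$. Taylor's formula and
$2|\psi_j\psi_l|\le\psi_j^2+\psi_l^2$ yield
\[
|f_k(\phi)-f_k(0)|\le\frac{\pi}{2r}\sum_lK_{kl}|\phi_l-\phi_k|^2 .
\]
Summation over $k$ gives $|f_0(\phi)|\le\pi Q(\phi)/2r$. \hfill$\Box$

\subsection{Coordinates adapted to the multibreather}

Put $\mu=\sqrt\e$. To a function $f(z)$ we associate the Hamiltonian vector field
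\[
Y_f:\qquad \dot I=-\mu\,\pa_\phi f,\quad \dot\phi=\mu\,\pa_If,\quad
\dot\zeta^x=\pa_{\zeta^p}f,\quad \dot\zeta^p=-\pa_{\zeta^x}f .
\]
Let $E_1=\sum_k\pa_{\phi_k}$ generate the common shift of the phases, and let
$E_2=Y_{|\zeta|_2^2/2}$ generate the common rotation of the $\zeta_j$. Their real
flows define an action of the two-torus which preserves $D_r$, $\Gamma$ and
$\|\cdot\|_r$. An overbar denotes the average over this action. A field is called
\emph{reversible} if it changes sign under
$\mathcal T:(I,\phi,\zeta^x,\zeta^p)\mapsto(I,-\phi,\zeta^x,-\zeta^p)$. In this
subsection $O(\cdot)$ refers to $\|\cdot\|_r$, with a fixed small $r$ which is
decreased finitely many times.

We first use the scaled variables $z^\circ$ defined by $J_k=J_0+\mu I_k^\circ$,
$\theta_k=\vartheta_k+\phi_k^\circ$ and $y_j=\mu\zeta_j^\circ$. Each pair term in
(\ref{eom}) depends on two sites only and is bounded by $CK_{ij}$. Expansion in $\mu$
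therefore gives the vector field
\[
Y^\circ=Y_0+\mu P+O(\mu^2),\qquad Y_0=\w E_1+E_2,\qquad P=O(1).
\]
The nonzero components of $P$ are
\[
P_{\phi_k}=aI_k,\qquad P_{I_k}=-\pa_{\phi_k}H_1\big|_{I=\zeta=0},\qquad
P_{\zeta_j^p}=-\tfrac12V'''(0)(\zeta_j^x)^2
+\sum_{k\in S}W_{jk}'\big(X(\vartheta_k+\phi_k)\big).
\]
The last one is even in $\zeta$, so its contribution to the average vanishes. Hence
\begin{equation}
\mu\bar P=Y_h,\qquad h=\frac a2\sum_kI_k^2+w(\phi)-w(0).
\label{h}
\end{equation}
This is the effective Hamiltonian of Ref.~\cite{AMS}.

We now move the exact multibreather onto $\Gamma$. By (\ref{tail}), the action and
angle of $u_k(s)$ are $J_0+\alpha_k(s)$ and $\vartheta_k+s+\beta_k(s)$. Here
$\alpha_k$ is even, $\beta_k$ is odd, and both are bounded by $C\e$ in a strip.
Define $z$ by
\begin{equation}
\theta_k=\vartheta_k+\phi_k+\beta_k(\phi_k),\qquad
J_k=J_0+\alpha_k(\phi_k)+\frac{\mu I_k-b_k}{1+\beta_k'(\phi_k)},\qquad
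y_j=U_j(\phi)+\mu\zeta_j ,
\label{coord}
\end{equation}
where
\[
b_k=\sum_{j\notin S}\frac{K_{jk}}{M_j}
\Big\{\big[\mu\zeta_j^p+U_j^p(\phi)-u_j^p(\phi_k)\big](u_j^x)'(\phi_k)
-\mu\zeta_j^x\,(u_j^p)'(\phi_k)\Big\}.
\]
On $\Gamma$ we have $b_k=0$, so $\Gamma$ is the orbit of $u$, traversed with
$\dot\phi_k=\w$. The parities of $\alpha_k$, $\beta_k$ and $u_j$ show that the map
$z\mapsto z^\circ$ commutes with $\mathcal T$.

This map is canonical. Indeed,
$\ud J_k\wedge\ud\theta_k=\ud(\mu I_k-b_k)\wedge\ud\phi_k$, and
\[
\ud p_j\wedge\ud x_j=\mu^2\ud\zeta_j^p\wedge\ud\zeta_j^x
+\ud\big[\mu\zeta_j^p\,\ud U_j^x-\mu\zeta_j^x\,\ud U_j^p+U_j^p\,\ud U_j^x\big].
\]
The sum over $j$ of the square brackets equals $\sum_kb_k\,\ud\phi_k$, up to closed
terms of the form $(\text{function of }\phi_k)\,\ud\phi_k$. The terms containing
$b_k$ therefore cancel in the total symplectic form.

By (\ref{tail}), the product of $K_{jk}/M_j$ with $u_j$, or with one of its first two
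derivatives, is at most $C\e K_{jk}$ for $j\notin S$. With (\ref{kernel}) this gives
$(b_k)=O(\e\mu)$, and then $z^\circ=z+\Delta(z)$ with $\Delta=O(\mu)$. We use
(\ref{cauchy}), the Neumann series and the fact that $Y_0$ is affine. The vector
field in the new variables is
\[
Y=(1+D\Delta)^{-1}Y^\circ(z+\Delta)=Y_0+\mu P+[\Delta,Y_0]+O(\mu^2).
\]
The bracket is a derivative along the torus action, so it has zero average. Thus
\begin{equation}
Y=Y_0+F,\qquad \|F\|_r\le C\mu,\qquad \|\bar F-Y_h\|_r\le C\mu^2 .
\label{field}
\end{equation}
The field $F$ is real, Hamiltonian and reversible, and it vanishes on $\Gamma$.

Finally, if either $d(z)$ or $\rho(y)/\mu$ is small, then
\begin{equation}
c\,\mu\,d(z)\le\rho(y)\le C\mu\,d(z).
\label{equiv}
\end{equation}
To see this, note that $(\mu I_k-b_k,\phi_k)$ are uniformly bi-Lipschitz coordinates
for $y_k$ near the curve $u_k$, on which the first coordinate vanishes. Moreover,
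$|(b_k)|_2\le C\e\mu\,d(0,\phi,\zeta)$ by Lemma 1. The upper bound follows by
inserting the coordinate $\phi$ in (\ref{rho}). For the lower bound, let $\psi$ be a
minimizer in (\ref{rho}). The coordinates of the $y_k$ satisfy
$|(\mu I_k-b_k)|_2+|\phi-\psi|_2\le C\rho$. Since $U$ and $Q^{1/2}$ are Lipschitz, we
get $\mu|\zeta|_2+\mu Q(\phi)^{1/2}\le C\rho$. The bound on $b_k$ then gives
$\mu|I|_2\le C\rho$.

\subsection{Averaging}

Let $\nu=m\w/q$. The flow of $Y_*=\w E_1+\nu E_2$ has period $T_*=2\pi q/\w$, and
\[
Y_0=Y_*+(1-\nu)E_2,\qquad T_*(\mu+|1-\nu|)=2\pi\eta/\w .
\]
For a field $R$, let $R^t$ be its pullback by this flow, and let $\la R\ra$ be the
average of $R^t$ over a period. We perform $N$ steps, and reduce the radius of the
domain by $r/2N$ in each. Before step $n$ the field is $Y_0+Z_n+R_n$, starting from
$Z_0=0$ and $R_0=F$. Put
\[
\chi_n=\frac1{T_*}\int_0^{T_*}\Big(t-\frac{T_*}2\Big)R_n^t\,\ud t .
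\]
Then $\|\chi_n\|\le T_*\|R_n\|$, and integration by parts gives
$[\chi_n,Y_*]=\la R_n\ra-R_n$. The pullback by the time-one flow of $\chi_n$ is
$\exp(\ad_{\chi_n})$. It leads to $Z_{n+1}=Z_n+\la R_n\ra$ and
\[
R_{n+1}=\sum_{\ell\ge1}\ad_{\chi_n}^\ell
\Big(\frac{(1-\nu)E_2+Z_n+R_n}{\ell!}+\frac{\la R_n\ra-R_n}{(\ell+1)!}\Big).
\]
Suppose that $\|Z_n\|$ and $\|R_n\|$ are at most $2\|F\|_r$. By (\ref{lie}), there is
a constant $C_1$ such that the series converges and
$\|R_{n+1}\|\le C_1N\eta\|R_n\|$, provided that $C_1N\eta\le1/2$. We take
$N=\lfloor\gamma/(C_1\eta)\rfloor$, with a constant $\gamma\le1/2$ to be fixed below,
and with $\eta$ so small that $N\ge1$. By induction, $\|R_n\|\le\gamma^n\|F\|_r$. The
final field is $Y_0+Z+R$, where $Z$ is invariant under the flow of $Y_*$ and
\begin{equation}
\|Z-\la F\ra\|_{r/2}\le C\gamma\mu,\qquad \|R\|_{r/2}\le C\mu\,2^{-N},
\label{nf}
\end{equation}
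with $C$ independent of $\gamma$.

The fields $\chi_n$, $Z_n$ and $R_n$ are real and Hamiltonian, and they vanish on
$\Gamma$, since averages, brackets and convergent sums preserve these properties. We
normalize their Hamiltonians to vanish on $\Gamma$. If $R_n$ is reversible, the
substitution $t\to T_*-t$ shows that $\chi_n$ is $\mathcal T$-invariant. Hence all
$Z_n$ and $R_n$ are reversible.

Along the real flow of $\chi_n$, Lemma 1 gives $|\dot d|\le C\|\chi_n\|\,d$. As
$\sum_n\|\chi_n\|\le C\eta$, the total transformation and its inverse are defined for
small $d$, and they change $d$ by a bounded factor. So (\ref{equiv}) also holds in
the final variables, which we again call $z$.

Write $Z=Y_{\tilde g}$, and let $g$ be the torus average of $\tilde g$. It is
invariant under the torus and under $\mathcal T$. From (\ref{field}) and (\ref{nf}),
\begin{equation}
\|\nabla(g-h)\|_{r/2}\le C(\gamma+\mu).
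\label{gh}
\end{equation}

It remains to bound $Z-Y_g$. At time $2\pi/\w$, the flow of $Y_*$ fixes $\phi$ and
rotates $\zeta$ by $2\pi m/q$. Since $m$ and $q$ are coprime, $\tilde g$ is invariant
under the rotation by $2\pi/q$. Its Taylor terms of degree less than $q$ in $\zeta$
are then invariant under all rotations. Being invariant under the flow of $Y_*$ too,
they are invariant under the torus. Thus $\tilde g-g$ vanishes to order $q$ at
$\zeta=0$, the field $Z-Y_g$ to order $q-1$, and its derivative to order $q-2$. The
Schwarz lemma, applied along $\lambda\mapsto(I,\phi,\lambda\zeta)$, bounds the
$(i,j)$ block of this derivative by $C\mu K_{ij}(2|\zeta|_2/r)^{q-2}$. We integrate
from $\zeta=0$ and apply Lemma 1 to $R$. For real $z$ with small $d$, the equations
of motion become
\begin{equation}
\dot z=Y_0+Y_g+\mathcal E,\qquad
|\mathcal E(z)|_2\le C\mu\big[(Cd)^{q-2}+2^{-N}\big]\,d .
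\label{final}
\end{equation}
The locking condition has not been used so far.

\subsection{Proof of Theorem 1}
\label{lyap}

By the torus invariance of $g$, the field $Y_0+Y_g$ conserves both $g$ and
$|\zeta|_2^2$. It therefore conserves
\begin{equation}
G=\sgn(a)\,g+\tfrac12|\zeta|_2^2 .
\end{equation}
The separate conservation of $|\zeta|_2^2$ allows us to choose the relative sign of
the two terms. This is why the Krein signatures of the internal modes and of the
phonons play no role.

By (\ref{lock}) and (\ref{h}), $\sgn(a)h+\frac12|\zeta|_2^2\ge cd^2$. By Lemma 2 and
(\ref{gh}), $|h|\le Cd^2$ and $|g-h|\le C(\gamma+\mu)d^2$. We fix $\gamma$ small and
recall that $\mu\le\eta$. For small $\eta$ we obtain
\[
cd^2\le G\le Cd^2 .
\]
Lemma 1 gives $|\nabla G|_2\le Cd$. Along a solution, (\ref{final}) then implies
\begin{equation}
|\dot G|=|\nabla G\cdot\mathcal E|\le C\mu\big[(Cd)^{q-2}+e^{-c/\eta}\big]\,d^2 .
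\label{Gdot}
\end{equation}
As long as $G\le2G(0)$ we have $d\le C\delta$, so the solution stays in the region
where these estimates hold. By Gronwall's inequality, $G$ cannot double within the
time stated in (\ref{main}). Together with (\ref{equiv}), this proves the theorem for
finite $S$.

For infinite $S$, let $S_n$ be the finite sets of condition 4, and delete the sites
of $S\setminus S_n$ from the lattice. Condition 3 persists with the same constants.
Let $u^{(n)}$, $U^{(n)}$ and $\rho_n$ refer to the reduced system. Every subsequence
of $u^{(n)}$ has a further subsequence which converges at each site, by Montel's
theorem. By dominated convergence the limit solves (\ref{eom}), and by the uniqueness
of the fixed point it equals $u$. Hence $u_i^{(n)}\to u_i$ uniformly in real $s$.

Let $\phi$ be a minimizer in (\ref{rho}) for $y(0)$. On the remaining sites put
$y^{(n)}(0)=U^{(n)}(\phi)+y(0)-U(\phi)$. Then $\rho_n(y^{(n)}(0))\le\rho(y(0))$, so
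$\rho_n(y^{(n)}(t))\le C\rho(y(0))$ on the time interval (\ref{main}). By the
Arzel\`a-Ascoli theorem, a subsequence of $y^{(n)}$ converges at each site to a
solution of (\ref{eom}) with initial value $y(0)$. This solution is $y(t)$, since
(\ref{eom}) is Lipschitz in $\ell^\infty$ in the region considered. For fixed $t$, we
pass to a subsequence along which the minimizing phases converge at each site. Fatou's
lemma then gives $\rho(y(t))\le C\rho(y(0))$. \hfill$\Box$

\subsection{Proof of Theorem 2}

Choose $m$ and $q$ as in (\ref{choice}). On $\Gamma$, the Hessian of $g$ is constant
and block diagonal in $I$, $\phi$ and $\zeta$, by the invariance of $g$ under the
torus and under $\mathcal T$. Put $A=\pa_\phi^2g$ and $B=\pa_I^2g$. By (\ref{gh}),
for small $\gamma$ and $\mu$ we have $\sgn(a)B\ge|a|/2$ and $\pa_\zeta^2G\ge1/2$.
Also, $A$ annihilates $(1,\dots,1)$.

Let $\mathcal L$ be the linearization of $Y_0+Y_g$ along $\Gamma$. Its $(I,\phi)$
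block is $\dot I=-\mu A\phi$, $\dot\phi=\mu BI$. The eigenvalues of this block are
$\pm\sqrt{-\e\lambda}$, where $\lambda$ runs over the eigenvalues of $BA$. These
$\lambda$ are real, because $B$ is definite.

The derivative of $Z-Y_g$ vanishes on $\Gamma$. By (\ref{nf}), the Floquet operator
of the multibreather is therefore similar to an operator within $C2^{-N}$ of
$e^{T\mathcal L}$ in the $\ell^2$ operator norm. Up to an error $C\mu$,
$e^{T\mathcal L}$ is the identity on $(I,\phi)$ and the rotation by
$T\notin2\pi\mathbb Z$ on $\zeta$. Both operators thus have bounded resolvents on a
small fixed circle around $1$. Their Riesz projections have rank $2n$ and differ by at
most $C2^{-N}$, and so do their restrictions, written as matrices in corresponding
bases. Comparing the roots of the characteristic polynomials, we see that the $2n$
exponents $\sigma$ agree with the numbers $\pm\sqrt{-\e\lambda}$ up to
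$C2^{-N/2n}$. This error is smaller than any power of $\e$.

The hypothesis now forces $n-1$ eigenvalues of $BA$ to be at least $\e^{2b-1}/4$. The
matrix $BA$ is similar to $|B|^{1/2}\sgn(a)A\,|B|^{1/2}$. By the min-max principle,
$\sgn(a)A\ge c\,\e^{2b-1}$ on the orthogonal complement of $(1,\dots,1)$.

Since $S$ is fixed, $d$ is equivalent to the $\ell^2$ distance from $\Gamma$. The
third derivatives of $g$ are bounded near $\Gamma$, by Cauchy's inequality. Taylor's
formula gives
\[
c\,\e^{2b-1}d^2\le G\le Cd^2\qquad\text{for}\quad d\le c\,\e^{2b-1}.
\]
As long as $G\le2G(0)$, we have $d(t)\le C\e^{1/2-b}d(0)$. This stays in the stated
range if $d(0)\le c\,\e^{3b-3/2}$. The estimate (\ref{Gdot}) did not use condition 4.
With (\ref{choice}) it gives
\[
|\dot G|\le C\e^{1-2b}\exp\big(-c\,\e^{-1/(2\tau+2)}\big)\,G .
\]
The theorem follows from Gronwall's inequality and (\ref{equiv}). \hfill$\Box$

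\section{Transverse grain motion in Debye crystals}
\label{debye}

\subsection{Equation of motion}

Consider identical grains which move vertically above fixed points of a horizontal
plane. As in Ref.~\cite{KK07}, in-plane motion and damping are neglected. Lengths are
measured in units of the lattice constant $r_0$, and time in units of the inverse gap
frequency $\w_g^{-1}$. We only assume that the horizontal distances satisfy
$r_{ij}\ge1$. This includes chains, hexagonal monolayers and layers with defects.

The pair energy is proportional to $\Phi(r)=e^{-\kappa r}/r$, where
$\kappa=r_0/\lambda_D\ge0$ and $\lambda_D$ is the Debye length. The Hamiltonian has
the form (\ref{ham}), with
\begin{equation}
W_{ij}(x)=\frac{\Phi\big(\sqrt{r_{ij}^2+x^2}\big)-\Phi(r_{ij})}{|\Phi'(1)|}.
\end{equation}
Here $\e=\w_0^2/\w_g^2$ is the coupling parameter of Ref.~\cite{KK07}, with $\w_0$
the characteristic frequency of the transverse coupling. Explicitly,
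\begin{equation}
\ddot x_i+V'(x_i)=\e\sum_{j\ne i}(x_i-x_j)\,
K\Big(\sqrt{r_{ij}^2+(x_i-x_j)^2}\Big),\qquad
K(r)=\frac{(1+\kappa r)\,e^{-\kappa(r-1)}}{(1+\kappa)\,r^3}.
\label{dust}
\end{equation}

Let us verify the decay condition with $K_{ij}=K(r_{ij})$ for $i\ne j$. The constants
may now depend on $\kappa$. If $x$ is bounded, $|\mathrm{Im}\,x|<1/2$ and $r\ge1$,
then $\tilde r=\sqrt{r^2+x^2}$ is holomorphic, with $|\tilde r|\ge r/2$ and
$|\tilde r-r|\le|x|^2$. Hence $|K(\tilde r)|\le CK(r)$, and $K(\tilde r)\ge cK(r)$ for
real $x$. Integrating $W_{ij}'(x)=-xK(\tilde r)$, we obtain
\begin{equation}
|W_{ij}(x)|\le CK_{ij},\qquad\text{and}\qquad
-W_{ij}(x)\ge cK_{ij}x^2\quad\text{for real }x.
\label{Wbound}
\end{equation}

The first inequality in (\ref{kernel}) holds because $K(r)\le Cr^{-3}$, and it
implies the second one for $i=j$. For $i\ne j$, the terms $l=i,j$ contribute
$2K_{ij}$. Among the other terms it suffices, by symmetry, to treat those with
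$r_{lj}\ge r_{ij}/2$. If $\kappa=0$, then $K_{lj}\le8K_{ij}$, which is enough.

If $\kappa>0$, then $K(r)$ is comparable to $e^{-\kappa r}/r^2$. Let $(r,\alpha)$ be
the polar coordinates of site $l$, centered at $i$ and with the axis pointing to $j$.
Since $r_{lj}\ge r_{ij}-r\cos\alpha$,
\[
K_{il}K_{lj}/K_{ij}\le C\,r^{-2}e^{-\kappa r(1-\cos\alpha)} .
\]
The right-hand side varies by a bounded factor on the disc of radius $1/2$ around
$l$, and these discs are disjoint. Its sum over $l$ is therefore at most
\[
C\int_{1/2}^\infty\frac{\ud r}{r}\int_{-\pi}^{\pi}
e^{-\kappa r(1-\cos\alpha)}\,\ud\alpha\le C\int_{1/2}^\infty r^{-3/2}\,\ud r<\infty .
\]

\subsection{Multibreathers with the full Debye interaction}

The locking condition will follow from the properties of
\begin{equation}
\Theta(\psi)=\frac1{4\pi}\int_0^{2\pi}[X(s+\psi)-X(s)]^2\,\ud s .
\end{equation}
The function $X$ is even and strictly decreasing on $[0,\pi]$. Up to a constant, it is
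thus a positive superposition of indicator functions of arcs centered at $0$. The
overlap of two arcs does not increase when their centers move apart, so $\Theta$ is
nondecreasing on $[0,\pi]$. Being analytic and nonconstant, it is strictly increasing
there (cf.\ the nonexistence of phase-shift breathers in Ref.~\cite{Kouk13}).
Furthermore, $\Theta''(\psi)$ is the mean value of $X'(s+\psi)X'(s)$, which is positive
at $\psi=0$ and negative at $\psi=\pi$. Consequently,
\begin{equation}
\Theta(\psi)\ge c\psi^2,\qquad \Theta(\pi)-\Theta(\pi+\psi)\ge c\psi^2
\qquad(|\psi|\le\pi).
\label{Theta}
\end{equation}

Take all $\vartheta_k=0$, so that $w(0)=0$. By (\ref{Wbound}) and (\ref{Theta}), for
every finite $S$,
\[
-w(\phi)\ge c\sum_{k\ne l\in S}K_{kl}\,\Theta(\phi_k-\phi_l)\ge c_0Q(\phi).
\]
This is the locking condition for $a<0$, and Theorem 1 gives the following.

\medskip\noindent\textbf{Corollary 1.}
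\emph{Let the chosen orbit be softening ($a<0$) and satisfy (\ref{dio}). There are
constants $c$ and $C$, depending only on $V$, $J_0$, $\kappa$, $\tau$ and $c_\tau$,
with the following property. For $\e\le c$ and for every nonempty set $S$ of grains,
finite or infinite, Eq.~(\ref{dust}) has an in-phase multibreather excited on $S$,
and every solution with $\rho(y(0))\le c\sqrt\e$ obeys (\ref{exp}).}
\medskip

Holes of any size are allowed. The reason is the second inequality in
(\ref{kernel}): the direct Debye force between two excited grains dominates all the
interactions mediated by other grains. The scale $\sqrt\e$ is the natural one, since
it is the width in action of the separatrix of (\ref{h}) for two neighboring grains.

For the sheath potential $V=x^2/2+\alpha'x^3/3+\beta'x^4/4$, the coefficient $a$ has
at small amplitude the sign of $3\beta'/8-5\alpha'^2/12$. Ref.~\cite{KK07} lists the
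experimental values $(\alpha',\beta')=(0.02,-0.16)$, $(0.016,-0.17)$,
$(-0.27,-0.03)$ and $(-0.5,0.07)$. The sign is negative in all four cases. Corollary 1
applies to almost every amplitude in the softening range of each of these potentials.

\subsection{Multibreathers in the nearest-neighbor chain}

Now let $\Lambda=\mathbb Z$ and $W_{i,i+1}(x)=\varsigma x^2/2$, with $\varsigma=\pm1$
and no other coupling. The case $\varsigma=-1$ is the inverse-dispersion chain of
Ref.~\cite{KK07}, and $\varsigma=1$ is the usual Klein-Gordon chain. The decay
condition holds with $K_{ij}=K(|i-j|)$ and, say, $\kappa=1$.

Let $S$ be a finite interval. With sums over the bonds inside $S$, we have
\[
w(\phi)=\varsigma\sum_k\Theta(\vartheta_{k+1}-\vartheta_k+\phi_{k+1}-\phi_k),\qquad
Q(\phi)\le2\sum_{\ell\ge1}\ell^2K(\ell)\sum_k|\phi_{k+1}-\phi_k|^2 ,
\]
where the second relation follows from the Cauchy-Schwarz inequality. By
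(\ref{Theta}), the locking condition holds for equal phases if $\varsigma a>0$, and for
alternating phases if $\varsigma a<0$. The constant $c_0$ is independent of the length
of the interval.

\medskip\noindent\textbf{Corollary 2.}
\emph{Let $S$ be a finite or infinite set of consecutive sites, excited in phase if
$\varsigma a>0$ and in anti-phase if $\varsigma a<0$. Then Theorem 1 applies, with
constants independent of $S$.}
\medskip

For finite $S$, these are exactly the configurations on consecutive sites which are
linearly stable at weak coupling \cite{Archilla,KK09}. In particular, $\varsigma a>0$
is the linear stability criterion found in Ref.~\cite{KK07} for in-phase
multibreathers. It is now seen to give nonlinear stability, for any number of sites.

Configurations with holes fall under Theorem 2. For example, let $V$ be even and
$\varsigma=1$, and let $n$ excited sites be equally spaced at distance $\ell$.
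Pelinovsky and Sakovich \cite{PS} showed that the small exponents are
$\sigma=\e^{\ell/2}\hat\sigma+O(\e^{(\ell+1)/2})$, where the $\hat\sigma^2$ are the
eigenvalues of an explicit tridiagonal matrix. In their stable case, $n-1$ of these
eigenvalues are negative. Theorem 2 then applies, at Diophantine frequencies, with
$b=(\ell+1)/2$.

\section{Conclusions}

We have shown that weakly coupled multibreathers withstand finite perturbations for
exponentially long times. Under the locking condition, the coupling threshold, the
admissible size of the perturbation and the stability time are all independent of the
number of excited sites. In a softening Debye crystal this holds for every in-phase
pattern of grains. The estimates contain no additive error, so they apply to
arbitrarily small perturbations. They are compatible with the nonlinear instability of
Ref.~\cite{CKP}, but they show that, at Diophantine frequencies, any such instability
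of these states becomes exponentially slow as $\e\to0$.

The constants have not been evaluated, so we do not claim that the value
$\e\simeq0.016$ quoted in Ref.~\cite{KK07} lies within the proven range. Nor do we
claim that the exponent $1/(2\tau+2)$ is optimal. The results concern excited sites
which share one uncoupled orbit, with phases $0$ or $\pi$. They leave aside the $2{:}3$
and the non-symmetric $1{:}1$ states of Ref.~\cite{KK07}, as well as vortices. The
effects of gas friction, of in-plane grain motion and of perturbations with nonzero
energy density remain to be studied.

\end{document}
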